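# A short proof of McLean's spectral sequence for symplectic homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** McLean constructed a spectral sequence from the Floer homology of the iterated monodromy of a Lefschetz fibration to the symplectic homology of its total space. His proof rests on an earlier theorem, which says that it suffices to wrap in the base direction. We prove both results directly from the foundations of Floer theory. The main observation is that a full rotation of the base, composed with a translation, has no fixed points. For such a Hamiltonian, wrapping in the fibre direction does not change the Floer complex.

## 1. Introduction

**Theorem** (McLean [M2, Theorem 1.1]). *Let $z:E\to\mathbb C$ be a Lefschetz fibration with one positive end, fibre $\widehat F$ and monodromy $\phi$, where $\dim E=2n>2$. Let $M$ be a Liouville domain whose completion $\widehat M$ is symplectomorphic to $E$. There is a spectral sequence, with differentials $d^j:E^j_{p,q}\to E^j_{p-j,q+j-1}$, which converges to $SH_{p+q}(\widehat M)$ and has*

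$$
E^1_{p,q}=\begin{cases}HF_{q-p}(\phi,p)&p\ge1,\\ H^{n-q}(M)&p=0,\\ 0&p<0.\end{cases}
$$

The definitions are recalled in §2.

### Previous work

McLean's proof has two parts.

The first is [M1, Theorem 2.24], which computes $SH_*$ using Hamiltonians of small slope in the fibre direction. It is proved by adapting Oancea's proof of the Künneth formula [O], and then pushing the Conley–Zehnder indices of the unwanted orbits to infinity.

The second part, in [M2], deforms the fibration to a product near one fibre and filters the complex by positivity of intersections with that fibre. A minimum principle then identifies the graded pieces.

Seidel gives a finite-slope version following McLean [S2, Lemma 6.14]. In [S3, §2] he treats closed fibres, where there is no wrapping in the fibre direction. I know of no earlier proof of the full theorem that avoids [M1, Theorem 2.24].

### What is new

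The contribution is the proof, which uses no result from [M1], [M2] or [O]. Write $HF(a,b)$ for Floer homology with slope $a$ in the base and slope $b$ in the fibre. There are three steps.

1. The limit $\varinjlim_a HF(a,b)$ does not depend on $b$ (§3). On a cofinal sequence, the chain complexes themselves do not depend on $b$. This replaces the index argument.
2. For small $b$, this limit carries the required spectral sequence (§4). One application of Stokes' theorem gives both the filtration and its graded pieces.
3. The limit $\varinjlim_{a,b}HF(a,b)$ is $SH_*(\widehat M)$ (§5). The same Stokes lemma exhibits the complexes of $HF(a,b)$ as subcomplexes exhausting a complex for $SH_*$. This replaces the Künneth argument.

We need no action windows, index estimates or positivity of intersections. The critical points of $z$ play no role, and the coefficients may be any commutative ring.

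Two ingredients have clear precedents. Interleaving integer and non-integer rotation numbers appears in [S3], with hyperbolic isometries of the disc in place of translations. Here it is used to remove the fibre slope. The filtration by winding number is McLean's, and Lemma 3 is a two-sided form of his minimum principle [M2, Appendix B], which is modelled on [AS, Lemma 7.2].

## 2. Setting

### Conventions

We set $\omega(\cdot,X_H)=dH$. Differentials and continuation maps count solutions $u:\mathbb R\times\mathbb R/\mathbb Z\to E$ of

$$\partial_su+J(\partial_tu-X_H)=0,$$

with input $x_+$ at $s=+\infty$ and output $x_-$ at $s=-\infty$. The substitution $(s,t)\mapsto(-s,-t)$ gives the conventions of [M2].

On $\mathbb C$ put $r=|z|^2/2$ and $\vartheta=\arg z$, so that $dr\circ i=-2r\,d\vartheta$. Functions of $z$ are also regarded as functions on $E$. On a conical end with radial coordinate $y$ and Liouville form $y\beta$, we say that $J$ has *contact type* if $dy\circ J=-2y\beta$. This is the usual condition for the radial coordinate $y/2$.

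### The fibration

We use only the following properties of $(E,\omega=d\lambda)$.

* There is a closed subset $E_h=\mathbb C\times[y_0,\infty)\times\partial F$ on which $z$ is the projection and $\lambda=r\,d\vartheta+y\beta$. Here $\beta$ is a contact form on $\partial F$. The map $z$ is proper on the closure of $E\setminus E_h$.
* The set $E_v=\{r\ge r_0\}$ is $[r_0,\infty)\times M_\phi$, with $\lambda=r\,d\vartheta+\alpha$. Here $\vartheta:M_\phi\to S^1$ is the mapping torus, and $d\alpha$ is symplectic on its fibres. On $E_v\cap E_h$ the product structures agree and $\alpha=y\beta$.

In [M2] the primitive on the base is standard only on the end. Moser's argument on the base, followed by subtracting an exact form from $\lambda$, makes it $r\,d\vartheta$ everywhere.

Let $V$ be the vector field on $M_\phi$ with $\iota_Vd\alpha=0$ and $d\vartheta(V)=1$. Then $X_r=V$ on $E_v$. On $(E_v\cup E_h)\cap\{r>0\}$ we have $\iota_{\partial_r}\omega=d\vartheta$, so every function $H$ satisfies

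$$d\vartheta(X_H)=\partial_rH.\tag{1}$$

The function $f=\alpha(V)$ vanishes on $E_v\cap E_h$, so it is bounded. Fix $C>\max(y_0,\sup|f|)$. Fix a smooth convex function $h(y)$ which vanishes near $y_0$ and equals $y-C$ for $y\ge C+1$. Extend $h$ by zero to $E$.

Fix a compatible almost complex structure $J_0$ which makes $z$ holomorphic on $E_v$, with vertical part independent of $r$. On $E_h$ we require $J_0=i\oplus J_F$, with $J_F$ of contact type.

For data $(G(z)+bh,J_0)$, flow lines and Floer solutions in $E_v\cup E_h$ project to those of $(G,i)$ in $\mathbb C$. In $E_h$ they also project to those of $(bh,J_F)$.

### Standard facts

We use the following foundations; see [V], [S1] and [FHS].

**(F1)** In an exact symplectic manifold, Floer complexes, continuation maps and the usual chain homotopies are defined once the relevant orbits and solutions lie in a fixed compact set. Nondegeneracy and regularity can be achieved by small perturbations in any neighbourhood of the orbits. We make such perturbations without changing notation.

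**(F2)** On a conical end with $J$ of contact type and $H_s=k_s(y)$, a solution satisfies

$$\Delta y+2yk_s''(y)\,\partial_sy=2|\partial_su|^2-2y\,(\partial_sk_s')(y),$$

where $y$ stands for $y\circ u$. If $\partial_sk_s'\le0$, then $y\circ u$ obeys the maximum principle, and it is subharmonic where $k_s$ is linear.

**(F3)** Let $\rho$ be a radial coordinate on $\widehat M$, and let $HF(\tau\rho)$ denote the Floer homology of a Hamiltonian equal to $\tau\rho$ near infinity, where $\tau$ is not a period of $X_\rho$. The positive periods form a closed null set bounded away from zero. We have $SH_*(\widehat M)=\varinjlim_\tau HF_*(\tau\rho)$, and $HF_*(\tau\rho)=H^{n-*}(M)$ for small $\tau>0$. The group $SH_*(\widehat M)$ depends only on the symplectic manifold $\widehat M$ ([S1, §7b], [BEE, Lemma 1.1]).

### The groups $HF_*(\phi,p)$

Let $W=(0,\infty)\times M_\phi$, with the form $r\,d\vartheta+\alpha$. The *winding number* of a loop $x$ in $W$ or $E_v$ is $w(x)=\frac1{2\pi}\int_xd\vartheta$.

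Take data on $W$ equal to $(g(r)+\epsilon h,J_0)$ outside a compact set. Here $\epsilon>0$ is smaller than every Reeb period of $\beta$. The derivative $g'$ is a fixed constant in $(0,2\pi)$ near $r=0$, and is a constant $a\notin2\pi\mathbb Z$ for large $r$. Then $HF_*(\phi,p)$ is the direct limit, as $a\to\infty$, of the Floer homology generated by the orbits of winding number $p$.

This is the definition in [M2], up to normalisations discussed at the end of §4.

Integer gradings require a trivialisation of $\Lambda^n_{\mathbb C}TE$. Dividing by the constant frame of $\mathbb C$ trivialises the vertical determinant bundle over $M_\phi$. As in [M2], orbits in $W$ are graded using this vertical trivialisation and the frame $\partial_r$ of the base. Along an orbit of winding number $p$, the frame $\partial_r$ turns $p$ times. The Conley–Zehnder indices therefore satisfy

$$\deg_E=\deg_W+2p.\tag{2}$$

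Without a trivialisation, everything below holds with gradings modulo $2$.

## 3. The fibre slope does not matter

**Lemma 1.** *Let $p\in\mathbb Z$, and let $v$ be a local solution of Floer's equation in $(\mathbb C,i)$ for*

$$G_{s,t}=(2\pi p+\mu(s))\,r+\kappa(s)\operatorname{Re}(e^{-2\pi ipt}z),$$

*where $\mu,\kappa$ are real functions. Suppose that, for some constant $K>0$,*

$$|\kappa'-\mu\kappa|\le-K\mu'.\tag{3}$$

*Then $|v|^2$ is subharmonic where $|v|\ge K$.*

*Proof.* The function $\zeta=e^{-2\pi ipt}v$ satisfies $\zeta_s+i\zeta_t+\mu\zeta+\kappa=0$. Applying $\partial_s-i\partial_t$ gives

$$\Delta\zeta=-\mu'\zeta-\kappa'-\mu(2\zeta_s+\mu\zeta+\kappa).$$

Also $|\zeta_t|=|\zeta_s+\kappa+\mu\zeta|$. Substituting both into $\frac12\Delta|\zeta|^2=|\zeta_s|^2+|\zeta_t|^2+\langle\zeta,\Delta\zeta\rangle$ gives

$$\tfrac12\Delta|\zeta|^2=|\zeta_s|^2+|\zeta_s+\kappa|^2-\mu'|\zeta|^2-(\kappa'-\mu\kappa)\operatorname{Re}\zeta .$$

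By (3), this is nonnegative when $|\zeta|\ge K$. ∎

Let $a,b>0$, where $a\notin2\pi\mathbb Z$ and $b$ is not a Reeb period of $\beta$. A *split datum of slopes $(a,b)$* on $E$ is a pair equal to $(g(r)+bh,J_0)$ outside a compact set, with $g'=a$ for large $r$. Its orbits lie in a compact set.

Along a homotopy of this form with $a(s)$ and $b(s)$ nonincreasing, Lemma 1 with $\kappa=0$ bounds $r\circ u$, and (F2) bounds $y\circ u$. So (F1) gives groups $HF(a,b)$, which form a direct system in both variables.

**Proposition 2.** *For $b\le b'$, the map $\varinjlim_aHF(a,b)\to\varinjlim_aHF(a,b')$ is an isomorphism.*

*Proof.* For $p\ge1$ put

$$T_p=2\pi p\,r+\operatorname{Re}(e^{-2\pi ipt}z).$$

Its flow on $\mathbb C$ is $z(t)=e^{2\pi ipt}(z(0)+it)$. Its time-one map is the translation by $i$.

Consider a flow line of $T_p+bh$ in $E$ over a unit time interval. If it meets $E_h$, it stays in $E_h$. If it meets $\{|z|\ge\sqrt{2r_0}+2\}$, it stays in $E_v$. In either case it projects to a flow line of $T_p$, so it does not close up. The one-periodic orbits therefore lie in a compact subset of $E\setminus E_h$, where $h=0$.

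Choose the perturbations in $E\setminus E_h$, the same for $b$ and $b'$. Lemma 1 with $(\mu,\kappa)=(0,1)$ bounds $r\circ u$. By (F2), no solution for $T_p+b(s)h$ enters $\{y>y_0\}$, provided $b(s)$ is nonincreasing. Near the remaining region the equation does not involve $b(s)$. Hence

$$CF(T_p+bh)=CF(T_p+b'h),$$

and the continuation map is the identity.

Choose $a_p\in(2\pi p,2\pi p+2\pi)$ for $p\ge0$. It remains to construct commutative diagrams

$$
\begin{array}{ccccc}
HF(a_{p-1},b)&\to&HF(T_p+bh)&\to&HF(a_p,b)\\
\downarrow&&\downarrow{\scriptstyle\cong}&&\downarrow\\
HF(a_{p-1},b')&\to&HF(T_p+b'h)&\to&HF(a_p,b')
\end{array}
$$

whose rows compose to the usual continuation maps. Both limits can then be computed along the middle terms.

For the horizontal maps use the base Hamiltonians $G_{s,t}$ of Lemma 1. Take $\mu$ constant for $s\le0$ and for $s\ge1$, with $\mu'<0$ on $(0,1)$. Let $\chi$ be a cutoff function equal to $1$ for $s\le\frac13$ and to $0$ for $s\ge\frac23$.

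* For the left map, $\mu$ decreases from $0$ to $a_{p-1}-2\pi p$, and $\kappa=\chi\exp\int_0^s\mu$.
* For the right map, $\mu$ decreases from $a_p-2\pi p$ to $0$, and $\kappa=(1-\chi)\exp\int_1^s\mu$.

In both cases $\kappa'-\mu\kappa$ is supported in $[\frac13,\frac23]$, where $\mu'<0$. So (3) holds for large $K$, and the maps are defined by Lemma 1 and (F2).

By gluing, a composite of two maps is induced by the concatenated homotopy, which satisfies (3) with the same $K$. For a row, scale $\kappa$ linearly to zero. This preserves (3) and the data at both ends, and it produces an ordinary split homotopy. For a square, translate the function $b(s)$ in $s$, so that the fibre slope changes before rather than after the base term. Lemma 1 and (F2) apply uniformly throughout both deformations, so (F1) gives the required chain homotopies. ∎

## 4. Walls and the filtration

Consider a datum on $E$ or $W$, possibly depending on $s$. A level $\{r=c\}$, with $c>r_0$ in the case of $E$, is a *wall of slope $a$* if on some band $\{|r-c|<\delta\}$ we have

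$$J=J_0,\qquad H_s=ar+b(s)h+\mathrm{const}(s),$$

where $a\notin2\pi\mathbb Z$ does not depend on $s$. The flow preserves $r$ in this band, so by (1) no one-periodic orbit meets it. For an orbit $x$ put

$$e(x)=\begin{cases}2\pi w(x)-a&\text{if }x\subset\{r>c\},\\0&\text{if }x\subset\{r<c\}.\end{cases}$$

**Lemma 3.** *Every solution $u$ satisfies $e(x_-)\le e(x_+)$. The inequality is strict if $u$ has points on both sides of the wall.*

No condition is imposed on the datum away from the wall.

*Proof.* If $u$ stays on one side, then $e(x_-)=e(x_+)$. Otherwise choose a regular value $c'$ of $r\circ u$ which is attained and is close to $c$. The surface $\Sigma=\{r\circ u\ge c'\}$ has compact, nonempty boundary. It carries the closed form

$$\eta=u^*d\vartheta-a\,dt.$$

Near $\partial\Sigma$ write $z\circ u=e^{\ell+i\vartheta}$. Floer's equation becomes $\vartheta_t-a=\ell_s$ and $\vartheta_s=-\ell_t$. Thus $\eta=\ell_s\,dt-\ell_t\,ds$ there. Its integral over $\partial\Sigma$ is the integral of the outward normal derivative of $\ell$, which is negative. By Stokes' theorem,

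$$e(x_+)-e(x_-)=-\int_{\partial\Sigma}\eta>0.\qquad∎$$

Put $r_1=r_0+1$. Fix levels $r_0<c_0<c_1<\dots<r_1$ and slopes $a_p\in(2\pi p,2\pi p+2\pi)$. Choose smooth convex functions $g_k(r)$ with

$$g_0=a_0r,\qquad g_k=g_{k-1}\text{ near }[0,c_{k-1}],\qquad g_k'=a_k\text{ near }[c_k,\infty).$$

Say that a datum on $E$ has *type $(k,b)$* if, before perturbation,

* it equals $(g_k+bh,J_0)$ on $\{r<c_k+\delta\}$ for some $\delta>0$, and
* $\partial_rH\ge a_k$ on $\{r\ge c_k\}$.

We only use such data when (F1) applies to them. The levels $c_0,\dots,c_k$ are walls of slopes $a_0,\dots,a_k$, and we perturb only away from these walls.

Give *weight* $0$ to the orbits below $c_0$, and weight $w(x)$ to every other orbit $x$. By (1), an orbit between $c_{p-1}$ and $c_p$ has $a_{p-1}\le2\pi w\le a_p$, so its weight is $p$. An orbit above $c_k$ has weight greater than $k$. Small perturbations preserve these statements. In particular, $e\ge0$ for each of the walls.

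Now let $p\le k$. Lemma 3 gives the following, both for Floer trajectories and for homotopies between such data that preserve the walls $c_0,\dots,c_k$.

**(A)** *If the input has weight at most $p$, then $u\subset\{r\le c_p\}$.* Indeed, $e(x_+)=0\le e(x_-)$ at the wall $c_p$.

**(B)** *If both ends have weight $p\ge1$, then $u\subset\{c_{p-1}\le r\le c_p\}$.* Indeed, $e(x_+)=e(x_-)$ at both walls.

By (A), the orbits of weight at most $p$ span a subcomplex $\mathcal F_pCF(H)$, which depends only on the datum below $c_p$. Replacing the datum above $c_p$ by $(g_p+bh,J_0)$ gives a split datum with no further orbits. Hence

$$H_*(\mathcal F_pCF(H))=HF_*(a_p,b).\tag{4}$$

This identification is natural in both slopes.

* The inclusion $\mathcal F_{p-1}\subset\mathcal F_p$ induces the continuation map $HF(a_{p-1},b)\to HF(a_p,b)$. To see this, use a homotopy that is constant below and near $c_{p-1}$. By (A) its solutions stay there, so the rigid ones are stationary.
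* Take a homotopy from type $(k,b)$ to type $(k+1,b')$, with $b\le b'$, given by monotone linear interpolation. By (A), its continuation map preserves $\mathcal F_p$ for $p\le k$. Replacing the homotopy above $c_p$ by $(g_p+b(s)h,J_0)$ shows that it induces the continuation map $HF(a_p,b)\to HF(a_p,b')$.

**Proposition 4.** *For small $\epsilon>0$ there is a spectral sequence converging to $\varinjlim_aHF_*(a,\epsilon)$, with $E^1_{0,q}=HF_q(a_0,\epsilon)$, with $E^1_{p,q}=HF_{q-p}(\phi,p)$ for $p\ge1$, and with $E^1_{p,q}=0$ for $p<0$.*

*Proof.* Let $D_k=CF(g_k+\epsilon h)$. Choose the perturbations successively, so that the data for $D_{k+1}$ and $D_k$ agree below $c_k$. Then $D_0\subset D_1\subset\cdots$. By (4) and its naturality, the union $D$ has homology $\varinjlim_aHF(a,\epsilon)$.

The filtration of $D$ by the $D_p$ is bounded below and exhaustive. Its spectral sequence therefore converges to $H_*(D)$, and $E^1_{p,q}=H_{p+q}(D_p/D_{p-1})$, where $D_p=0$ for $p<0$.

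Let $1\le p\le k$. Put the datum $(g_k+\epsilon h,J_0)$ on $W$, with the same perturbations above $c_0$. Its orbits of winding number $p$ are exactly the generators of $D_p/D_{p-1}$. Statement (B) holds in $W$ by the same proof. So, in both manifolds, the trajectories between these orbits lie in $\{c_{p-1}\le r\le c_p\}$, where the data coincide. The two complexes thus agree, including signs, since the linearised operators agree.

The same confinement shows that the continuation map from $k$ to $k+1$ on $W$ is the identity in winding number $p$. So this complex computes $HF_*(\phi,p)$. By (2),

$$H_{p+q}(D_p/D_{p-1})=HF_{q-p}(\phi,p).\qquad∎$$

*Normalisations.* In [M2] the fibre term is bounded, $g$ vanishes near $r=1$, and the complex structure on the base of $W$ is invariant under translation in $r$. These choices give the same groups $HF_*(\phi,p)$. By (F2) we may flatten $\epsilon h$ for large $y$, keeping its derivative small and positive, without changing the complex. By Lemma 3 we may change the data outside two walls enclosing all the orbits, provided no orbits are created. Between those walls, changes of $g$ or of the base complex structure give continuation isomorphisms, since the bound on $y$ does not involve the base.

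## 5. Comparison with symplectic homology

We first make $r+h$ linear at infinity, without decreasing its $r$-derivative.

**Lemma 5.** *The manifold $(E,\lambda)$ is the completion of a Liouville domain. There are a radial coordinate $\rho$ and a smooth function $P:E\to\mathbb R$ such that:*

1. *$r+h+P=\rho-C$ outside a compact set;*
2. *$P=0$ on $\{r\le r_1+2\}$;*
3. *$\partial_rP$ is nonnegative and bounded on $E_v$.*

*Proof.* Define $Z$ by $\iota_Z\omega=\lambda$. On $E_h$ we have $Z=r\partial_r+y\partial_y$. On $E_v$ we have

$$Zr=\lambda(V)=r+f,\qquad Z\vartheta=-\lambda(\partial_r)=0.$$

The function $\psi=r+h+C$ is proper. The difference $\psi-Z\psi$ equals $C-f$ on $E_v\setminus E_h$. On $E_h$ it equals $C+h-yh'$, which decreases from $C$ to $0$ as $y$ increases. So $0\le\psi-Z\psi\le2C$ on $E_v\cup E_h$.

Take $R\ge\max(4C,\,r_1+C+3)$. A point with $\psi\ge R$ and $r\le r_1+2$ has $h\ge1$. It therefore lies in $E_h$, and $\psi=r+y=Z\psi$ there. In particular, $\{\psi\ge R\}\subset E_v\cup E_h$, and on this set

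$$\psi/2\le Z\psi\le\psi.$$

Thus $\{\psi\le R\}$ is a Liouville domain with completion $E$. On $\{\psi\ge R\}$, define $\rho$ by $Z\rho=\rho$ and $\rho|_{\psi=R}=R$.

Since $Z\psi\le\psi$, we have $\rho\ge\psi$. Equality holds where $r\le r_1+2$, because backward flow lines stay in that region until they reach $\psi=R$.

On $\{\psi=R\}$ we have $d\rho=(R/Z\psi)\,d\psi$, so $1\le\partial_r\rho\le2$ there, wherever $r>0$. By (1), $\partial_r\rho=d\vartheta(X_\rho)$. Both $d\vartheta$ and $X_\rho$ are invariant under the flow of $Z$. Hence $1\le\partial_r\rho\le2$ throughout $\{\psi\ge R,\ r>0\}$.

Set $P=\sigma(\psi)(\rho-\psi)$, where $\sigma$ is smooth and nondecreasing, vanishes near $(-\infty,R]$, and equals $1$ near infinity. Properties 1 and 2 follow. Property 3 follows from

$$\partial_rP=\sigma'(\psi)(\rho-\psi)+\sigma(\psi)(\partial_r\rho-1),$$

where both terms are nonnegative and the first has compact support. ∎

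The functions $\rho$ and $P$ do not depend on the slopes $a_k$. So we may choose the $a_k$ to avoid the periods of $X_\rho$ and the Reeb periods of $\beta$. We take $a_0=\epsilon$ small.

**Proposition 6.** *We have $SH_*(\widehat M)\cong\varinjlim_{a,b}HF_*(a,b)$ and $HF_*(\epsilon,\epsilon)\cong H^{n-*}(M)$.*

*Proof.* By (F3), we may compute $SH_*$ using $\rho$.

Near infinity in $\{r\le r_1+2\}$ we have $\rho=r+y$, so $J_0$ has contact type for $\rho$ there. The contact type condition prescribes $J$ on the span of $Z$ and $X_\rho$, and leaves a contractible choice on its symplectic complement. We can therefore choose $J$ equal to $J_0$ on $\{r\le r_1+2\}$ and of contact type everywhere near infinity. Put

$$H_k=g_k(r)+a_k(h+P).$$

*These Hamiltonians compute $SH_*$.* Near infinity, $H_k$ has the form $\tau\rho+G(r)$, with $\tau=a_k$ and $G$ constant for $r\ge r_1$. Consider any homotopy of Hamiltonians of this form with $\tau(s)$ nonincreasing.

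Outside a compact set, (F2) shows that $y\circ u$ is subharmonic where $r<r_1+2$, and that $\rho\circ u$ is subharmonic where $r>r_1$. Near infinity, the proper function

$$m=\rho+\max(r_1+1-r,\,0)$$

equals $y+r_1+1$ for $r\le r_1+1$ and equals $\rho$ for $r\ge r_1+1$. For $r_1<r<r_1+2$ it is the maximum of these two functions. Hence $m\circ u$ is subharmonic wherever it is large, and solutions stay in a compact set.

It follows from (F1) that switching off $G$ gives isomorphisms $HF(H_k)\cong HF(a_k\rho)$, compatible with continuation. Let

$$B=\varinjlim_kCF(H_k)$$

be the direct limit along the continuation maps of linear interpolations from $H_k$ to $H_{k+1}$. Homology commutes with direct limits, so $H_*(B)=SH_*(\widehat M)$.

*The split complexes exhaust $B$.* By Lemma 5, the datum $(H_k,J)$ has type $(k,a_k)$. Put $B_p=\varinjlim_{k\ge p}\mathcal F_pCF(H_k)$. By (4) and its naturality,

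$$H_*(B_p)=\varinjlim_kHF_*(a_p,a_k),$$

and the inclusions $B_p\subset B_{p+1}$ induce the continuation maps. It remains to show that every element of $B$ lies in some $B_p$.

Let $x$ be a generator of $CF(H_k)$, and let $p$ be the larger of $k$ and the weight of $x$. The level $c_0$ is a wall for every one of our homotopies. At this wall, $e$ is a strictly increasing function of the weight. So by Lemma 3, no continuation map increases weight. The image of $x$ in $CF(H_p)$ therefore lies in $\mathcal F_pCF(H_p)$. Thus $B=\bigcup_pB_p$, and

$$SH_*(\widehat M)=\varinjlim_p\varinjlim_kHF_*(a_p,a_k).$$

*Small slope.* For small $\epsilon$ we have $0<\partial_rH_0=\epsilon(1+\partial_rP)<2\pi$ on $E_v$. By (1), $H_0$ has no orbits above $c_0$. Now (4) and (F3) give

$$HF_*(\epsilon,\epsilon)=HF_*(H_0)\cong HF_*(\epsilon\rho)\cong H^{n-*}(M).\qquad∎$$

## 6. Proof of the theorem

By Propositions 6 and 2,

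$$SH_*(\widehat M)\cong\varinjlim_b\varinjlim_aHF_*(a,b)\cong\varinjlim_aHF_*(a,\epsilon).$$

This recovers the isomorphism of groups in [M1, Theorem 2.24]. Proposition 4 gives a spectral sequence converging to the right-hand side, with the required columns for $p\ne0$. By Proposition 6, its column $p=0$ is $HF_q(\epsilon,\epsilon)\cong H^{n-q}(M)$. It comes from an increasing filtration of a chain complex, so $d^j$ has bidegree $(-j,j-1)$. ∎
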